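\documentclass[a4paper, 10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[hmargin=2cm, vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\title[Quantum groups without tori]{On coloured partitions and the maximal torus conjectures for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum groups, partitions, maximal tori, traces}
\subjclass[2020]{20G42, 46L67, 05A18}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Mor}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\B}{\mathcal{L}}
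\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\overline}
\newcommand{\h}{\widehat}

\begin{document}

\begin{abstract}
We construct connected compact matrix quantum groups which have no closed quantum subgroup apart from the two obvious ones. In particular, they contain no non-trivial torus. This disproves the conjectures of T. Banica and I. Patri according to which characters, amenability and growth are governed by maximal tori, as well as the conjecture that these tori are generating. The examples come from Tannaka-Krein duality, applied to a category of coloured partitions whose crossings are realized by twisted flips. They are of Kac type and finitely presented, and uncountably many of them share the same representation category. The main step is to show that their only extremal tracial states are the counit and the Haar state.
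\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of a compact connected Lie group takes place inside a maximal torus. The conjugates of the torus cover the group, and a representation is determined by its weights. When S.L. Woronowicz introduced compact quantum groups in \cite{Wo87}, tori were still visible in the basic examples, since $q$-deformation leaves the maximal torus untouched. The free quantum groups of S. Wang \cite{Wa95} then showed that the notion has to be enlarged : the diagonal subgroup of $U_{N}^{+}$ is the dual of a free group. It is therefore customary to call \emph{torus} any quantum subgroup which is dual to a discrete group, abelian or not. T. Banica, J. Bhowmick and K. De Commer observed in \cite{BBD} that each torus of a quantum group $\G\subset U_{N}^{+}$ lies in a member of an explicit family $(\h{\Gamma}_{Q})_{Q\in U_{N}}$.

In \cite{BP}, T. Banica and I. Patri proposed this family as a substitute for the maximal torus. They conjectured that it separates the characters of $\G$ when $\G$ is connected, and that it detects both coamenability and polynomial growth. A fourth statement, namely that the tori generate $\G$, is discussed with the other three in the book \cite{Ba22}. The evidence gathered in these works comes from compact Lie groups, group duals and several families of easy quantum groups. Without connectedness one cannot expect too much, because of the twisted group algebras of D. Nikshych \cite{Ni} (see Remark \ref{rem:disconnected}). That construction relies on a finite-dimensional Hopf subalgebra, however, and to our knowledge all four statements have remained open in the connected case.

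We will settle them using the coloured partitions of A. Freslon \cite{Fr}, which extend the easy quantum groups of T. Banica and R. Speicher \cite{BS}. In that approach each colour stands for a representation, partitions prescribe the intertwiners and Tannaka-Krein duality produces the quantum group. The usual operators attached to partitions always leave a symmetric group, hence some tori, inside the result. But the same category may be realized by other operators, as explained in \cite[Sec 6]{Fr}. We let each crossing act through a circle of rotations, \emph{the axis of which depends on the colour being crossed}. A string which crosses several colours is then subject to incompatible constraints, and no symmetry survives. This yields a family of quantum groups $\G_{z}\subset O_{30}^{+}$ indexed by the unit circle, about which we prove three things :
\begin{enumerate}
\item For every $z$, the quantum group $\G_{z}$ is connected, is not coamenable and has exponential growth (Proposition \ref{prop:properties}).
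\item If $z$ is transcendental, then every tracial state on $\OO(\G_{z})$ is a convex combination of the counit and the Haar state (Theorem \ref{thm:traces}).
\item If $z$ is transcendental, then the only closed quantum subgroups of $\G_{z}$ are the trivial one and $\G_{z}$ itself (Theorem \ref{thm:subgroups}).
\end{enumerate}
By points $(1)$ and $(3)$, a single connected quantum group contradicts the four conjectures. Moreover, the representation category and the dimensions of the representations do not depend on $z$, while $\G_{1}$ is generated by its tori. These data therefore cannot even tell whether a non-trivial torus exists.

Several ingredients have a history. For one pair of colours, our twist is the toral deformation of M.A. Rieffel \cite{Ri}. Globally, $\G_{z}$ is a double of two paired Hopf algebras in the sense of Y. Doi and M. Takeuchi \cite{DT} (see also \cite{BaVa}). Partitions with a prescribed pattern of crossings were used by R. Speicher and M. Weber in \cite{SW}, and Proposition \ref{prop:generation} is in the spirit of the generation results of A. Chirvasitu \cite{Ch}. Our guiding analogy is with the simple lattices in products of trees of M. Burger and S. Mozes \cite{BM}. From that point of view, $(2)$ is a counterpart of the character rigidity of irreducible lattices studied by D. Creutz and J. Peterson \cite{CP}, although the proof is elementary and uses neither of these works.

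The paper is arranged as follows. Section \ref{sec:preliminaries} states the conjectures and introduces the category of partitions. In Section \ref{sec:construction} we twist the crossings, define $\G_{z}$ and describe its representation theory. Section \ref{sec:traces} is the core of the work and contains the classification of tracial states. Section \ref{sec:subgroups} draws the consequences for quantum subgroups and ends with two questions.

\section{Preliminaries on tori and partitions}\label{sec:preliminaries}

We collect here the definitions and the known results which will be used. Our reference for compact quantum groups is \cite{NT}.

\subsection{Tori in compact quantum groups}

A compact quantum group $\G$ will be handled through the Hopf $*$-algebra $\OO(\G)$ spanned by the coefficients of its finite-dimensional unitary representations. We write $\varepsilon$ for the counit and $h$ for the Haar state, which is faithful on $\OO(\G)$. The quantum group is of \emph{Kac type} if $h$ is tracial. This holds if and only if the antipode is involutive, and if and only if quantum dimensions agree with usual dimensions. A \emph{closed quantum subgroup} $\LL\subset\G$ is given by a surjective morphism of Hopf $*$-algebras $\OO(\G)\to\OO(\LL)$. The notation $\G\subset U_{N}^{+}$ means that $\G$ is of Kac type and comes with a generating unitary representation $u$ of dimension $N$.

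\begin{de}
Let $\G\subset U_{N}^{+}$ and let $Q\in U_{N}$. The quotient of $\OO(\G)$ by the $*$-ideal generated by the off-diagonal coefficients of $QuQ^{*}$ is the algebra of a discrete group $\Gamma_{Q}$. The quantum subgroups $\h{\Gamma}_{Q}\subset\G$ are called the \emph{standard tori} of $\G$.
\end{de}

Following \cite{Wa09}, $\G$ is \emph{connected} if the coefficients of each non-trivial irreducible representation generate an infinite-dimensional $*$-algebra. It is \emph{coamenable} if $\varepsilon$ is bounded for the norm coming from the GNS representation of $h$. Its \emph{growth} \cite{BV} is that of the sum of the squared dimensions of the irreducible representations contained in $(1\oplus u\oplus\co{u})^{\otimes n}$. The conjectures of \cite{BP} and \cite{Ba22} can now be stated.

\begin{conj}\label{conj:tori}
Let $\G\subset U_{N}^{+}$ be a compact quantum group.
\begin{itemize}
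\item \emph{Characters} : if $\G$ is connected, then any non-zero linear combination of characters has a non-zero image in $\C[\Gamma_{Q}]$ for some $Q$.
\item \emph{Amenability} : $\G$ is coamenable if and only if all the groups $\Gamma_{Q}$ are amenable.
\item \emph{Growth} : $\G$ has polynomial growth if and only if all the groups $\Gamma_{Q}$ have polynomial growth.
\item \emph{Generation} : no proper closed quantum subgroup of $\G$ contains all the tori $\h{\Gamma}_{Q}$.
\end{itemize}
\end{conj}

Our examples will be produced by the following form of Tannaka-Krein duality \cite{Wo88}, for which we refer to \cite[Thm 2.3.2]{NT} or \cite[Sec 3]{BDV}.

\begin{thm}[Woronowicz]\label{thm:tannaka}
Let $\mathfrak{C}$ be a rigid C*-tensor category with simple unit, direct sums and subobjects, and let $F$ be a unitary fiber functor on $\mathfrak{C}$. Then, there is a compact quantum group $\G$ and a unitary monoidal equivalence between $\mathfrak{C}$ and the category of representations of $\G$ which carries $F$ to the forgetful functor.
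\end{thm}

\subsection{Coloured partitions}

Throughout the paper $K$ denotes the group $SO(3)$, $e$ its neutral element and $\pi_{s}$ its irreducible representation of dimension $2s+1$, for $s = 0, 1, 2, \dots$ The group $K$ acts on $M_{2}(\C)$ by automorphisms, which gives a representation $b\simeq\pi_{0}\oplus\pi_{1}$. By \cite{Ba99}, the intertwiners between tensor powers of $b$ are spanned by operators $T_{p}$ indexed by noncrossing partitions. Up to normalization, a block with $k$ upper and $l$ lower points acts as $m_{l}^{*}m_{k}$, where $m_{k}$ is the $k$-fold product of $M_{2}(\C)$.

Let $I = \{1, \dots, 5\}$ be a set of colours and let $\HH$ be the free product of five copies of $K$ indexed by $I$, so that $\OO(\HH)$ is the free product of five copies of $\OO(K)$. If $\rho$ is a representation of $K$, we write $\rho^{x}$ for its copy of colour $x$. A \emph{word} is a representation of $\HH$ of the form
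\begin{equation*}
\alpha = \rho_{1}^{x_{1}}\otimes\dots\otimes\rho_{n}^{x_{n}}.
\end{equation*}
Its carrier space is denoted by $V_{\alpha}$ and tensor products of words are written by juxtaposition. The word is \emph{reduced} if each $\rho_{k}$ is one of $\pi_{1}, \pi_{2}, \dots$ and if consecutive colours are distinct.

By \cite[Thm 3.10]{Wa95}, the reduced words, including the empty one, form a complete list of pairwise inequivalent irreducible representations of $\HH$. The intertwiners of a free product are generated by those of its factors (see \cite[Prop 2.15]{Le} and \cite[Sec 4]{Fr}). Thus, those between tensor products of the representations $b^{x}$ are spanned by the operators $T_{p}$, where $p$ is noncrossing and has monochromatic blocks. We will use this in the following form.

\begin{prop}\label{prop:generators}
Any intertwiner between two words is a linear combination of compositions of maps $\id\otimes T\otimes\id$, where $T$ is a $K$-equivariant map between two (possibly empty) words in one and the same colour.
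\end{prop}

Let us now take a second copy $I'$ of $I$ and allow the two families of colours to cross.

\begin{de}\label{de:category}
We denote by $\CC$ the category of all partitions coloured by $I\sqcup I'$ whose blocks are monochromatic and in which two blocks may cross only if one has its colour in $I$ and the other has its colour in $I'$.
\end{de}

An element of $\CC$ is the superposition of two noncrossing partitions. If crossings are sent to the flip of tensors, we obtain the direct product $\HH\times\HH$. Its representation category is the completion, under direct sums and subobjects, of the category whose objects are the pairs of words $(\alpha, \beta)$ and whose morphism spaces are $\Mor(\alpha, \alpha')\otimes\Mor(\beta, \beta')$.

\section{General construction}\label{sec:construction}

In this section we keep the operators attached to the blocks and change those attached to the crossings. The only thing to check is that a block can still slide through a string.

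\subsection{Twisted crossings}

For a unit vector $\ell\in\R^{3}$, let $J(\ell)$ be the self-adjoint operator, defined in any representation of $K$, such that the rotation of angle $\theta$ around $\ell$ acts as $\exp(i\theta J(\ell))$. Its eigenvalues are integers, and $J$ extends to a linear map on $\R^{3}$. We attach to the five colours the axes
\begin{equation*}
\ell_{1} = (1, 0, 0),\quad \ell_{2} = (0, 1, 0),\quad \ell_{3} = \frac{(1, 1, 0)}{\sqrt{2}},\quad \ell_{4} = \frac{(1, 0, 1)}{\sqrt{2}},\quad \ell_{5} = \frac{(0, 1, 1)}{\sqrt{2}}
\end{equation*}
and set $J_{x} = J(\ell_{x})$. We also fix a number $z = \exp(i\theta)$ of modulus one and denote by $g_{x}\in K$ the rotation of angle $\theta$ around $\ell_{x}$, which acts as $z^{J_{x}}$.

\begin{de}
The \emph{twisted crossing} of two letters $\pi^{x}$ and $\rho^{y}$ is the unitary operator
\begin{equation*}
S_{\pi^{x}, \rho^{y}} = \Sigma\circ z^{J_{y}\otimes J_{x}} : V_{\pi}\otimes V_{\rho}\longrightarrow V_{\rho}\otimes V_{\pi},
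\end{equation*}
where $\Sigma$ is the flip. For two words $\alpha$ and $\beta$, the operator $S_{\alpha, \beta} : V_{\alpha}\otimes V_{\beta}\to V_{\beta}\otimes V_{\alpha}$ is obtained by moving each letter of $\alpha$ across each letter of $\beta$ with a twisted crossing.
\end{de}

Note that the letter of colour $x$ is rotated around $\ell_{y}$, and conversely. The admissible orders for performing the crossings only differ by exchanging operators which act on disjoint tensor factors. Hence $S_{\alpha, \beta}$ is well-defined and satisfies
\begin{equation}\label{eq:hexagon}
S_{\alpha\alpha', \beta} = (S_{\alpha, \beta}\otimes\id)(\id\otimes S_{\alpha', \beta}),\qquad S_{\alpha, \beta\beta'} = (\id\otimes S_{\alpha, \beta'})(S_{\alpha, \beta}\otimes\id).
\end{equation}

\begin{lem}\label{lem:naturality}
For $T\in\Mor(\alpha, \alpha')$ and $T'\in\Mor(\beta, \beta')$, we have $S_{\alpha', \beta'}(T\otimes T') = (T'\otimes T)S_{\alpha, \beta}$.
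\end{lem}

\begin{proof}
Assume first that $T'$ is the identity. By Proposition \ref{prop:generators} and Equation \eqref{eq:hexagon}, we may suppose that all the letters of $\alpha$ and $\alpha'$ have the same colour $x$ and that $\beta = \rho^{y}$ is a single letter. If $J_{x}\eta = m\eta$, then
\begin{equation*}
S_{\alpha, \beta}(\xi\otimes\eta) = \eta\otimes g_{y}^{m}\xi,
\end{equation*}
where $K$ acts diagonally on $V_{\alpha}$. The same formula holds for $\alpha'$, and $T$ commutes with $g_{y}^{m}$, so the equality follows. The case where $T$ is the identity is treated in the same way, and the general case is obtained by composition.
\end{proof}

\subsection{The quantum groups}

This is all that is needed to apply Tannaka-Krein duality.

\begin{thm}\label{thm:construction}
There exists a compact quantum group $\G_{z}$ of Kac type, together with unitary representations $u^{\alpha}$ and $v^{\alpha}$ on $V_{\alpha}$ for each word $\alpha$, such that :
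\begin{enumerate}
\item There is a dimension-preserving monoidal equivalence from $\HH\times\HH$ to $\G_{z}$ which sends $(\alpha, \beta)$ to $u^{\alpha}\otimes v^{\beta}$.
\item The assignments $\alpha\mapsto u^{\alpha}$ and $\beta\mapsto v^{\beta}$ define two embeddings of Hopf $*$-algebras $\OO(\HH)\to\OO(\G_{z})$.
\item The operator $S_{\alpha, \beta}$ intertwines $u^{\alpha}\otimes v^{\beta}$ with $v^{\beta}\otimes u^{\alpha}$. In other words, $R = \Sigma^{*}S_{\alpha, \beta}$ satisfies
\begin{equation}\label{eq:exchange}
R_{12}u^{\alpha}_{13}v^{\beta}_{23} = v^{\beta}_{23}u^{\alpha}_{13}R_{12}
\end{equation}
in $\B(V_{\alpha})\otimes\B(V_{\beta})\otimes\OO(\G_{z})$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $F(\alpha, \beta) = V_{\alpha}\otimes V_{\beta}$ and let $F$ act as the identity on morphisms. We endow $F$ with the unitary maps
\begin{equation*}
\id\otimes S_{\alpha', \beta}^{*}\otimes\id : F(\alpha, \beta)\otimes F(\alpha', \beta')\longrightarrow F(\alpha\alpha', \beta\beta'),
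\end{equation*}
which are natural by Lemma \ref{lem:naturality}. Given a third pair $(\alpha'', \beta'')$, there are two ways of reaching $F(\alpha\alpha'\alpha'', \beta\beta'\beta'')$. By Equation \eqref{eq:hexagon}, both consist in applying $S_{\alpha', \beta}^{*}$ and $S_{\alpha'', \beta'}^{*}$, which act on disjoint factors, and then $S_{\alpha'', \beta}^{*}$. Thus, $F$ extends to a unitary fiber functor on the representation category of $\HH\times\HH$.

Let $\G_{z}$ be given by Theorem \ref{thm:tannaka} and let $u^{\alpha}$ and $v^{\beta}$ be the images of $(\alpha, \emptyset)$ and $(\emptyset, \beta)$. Point $(1)$ holds by construction. Since quantum dimensions are monoidal invariants and $\HH\times\HH$ is of Kac type, so is $\G_{z}$. On each of the two factors $F$ is the forgetful functor of $\HH$, which gives $(2)$. Finally, the structure maps identifying $F(\alpha, \emptyset)\otimes F(\emptyset, \beta)$ and $F(\emptyset, \beta)\otimes F(\alpha, \emptyset)$ with $F(\alpha, \beta)$ are intertwiners. They are equal to the identity and to $S_{\alpha, \beta}^{*}$ respectively, which gives $(3)$.
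\end{proof}

Concretely, the operator attached to $p\in\CC$ first sorts the upper row with twisted crossings, then applies the two noncrossing layers of $p$ and then restores the order of the lower row. These operators span the intertwiner spaces, so that $\G_{z}$ is a generalized partition quantum group in the sense of \cite[Sec 6]{Fr}.

The algebra $\OO(\G_{z})$ is generated by ten copies of $\OO(K)$. We denote by $A_{x}$ the copy of colour $x$ in the first embedding of $\OO(\HH)$ and by $A'_{y}$ the copy of colour $y$ in the second one. The representations $u^{\pi_{1}^{x}}$ and $v^{\pi_{1}^{y}}$ are abbreviated to $u^{x}$ and $v^{y}$. Their direct sum is an orthogonal generating representation, whence $\G_{z}\subset O_{30}^{+}$.

\begin{prop}\label{prop:presentation}
For $x, y\in I$, write $u^{x}$ in an orthonormal eigenbasis of $J_{y}$ and $v^{y}$ in an orthonormal eigenbasis of $J_{x}$, both indexed by the eigenvalues $-1, 0, 1$. Then, $\OO(\G_{z})$ is the universal $*$-algebra generated by ten copies of $\OO(K)$ with the relations
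\begin{equation*}
z^{ik}u^{x}_{ij}v^{y}_{kl} = z^{jl}v^{y}_{kl}u^{x}_{ij}.
\end{equation*}
In particular, it is finitely presented and there is an isomorphism $\OO(\G_{z})\to\OO(\G_{\co{z}})$ exchanging the two copies of $\OO(\HH)$.
\end{prop}

\begin{proof}
These relations are the entries of Equation \eqref{eq:exchange}, so the universal algebra surjects onto $\OO(\G_{z})$. They allow to move all the generators $u^{x}_{ij}$ to the left in any monomial, so the universal algebra is the image of $\OO(\HH)\otimes\OO(\HH)$ under multiplication. The composed map $\OO(\HH)\otimes\OO(\HH)\to\OO(\G_{z})$ is bijective by point $(1)$ of Theorem \ref{thm:construction} and the Peter-Weyl decomposition. This proves the first assertion. For the symmetry, multiply the relation by $\co{z}^{ik+jl}$.
\end{proof}

\subsection{Representation theory}

By Theorem \ref{thm:construction}, the irreducible representations of $\G_{z}$ are the $u^{\alpha}\otimes v^{\beta}$ with $\alpha$ and $\beta$ reduced, and the fusion rules do not depend on $z$. This is enough to see that $\G_{z}$ is large.

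\begin{prop}\label{prop:properties}
The quantum group $\G_{z}$ is connected, is not coamenable and has exponential growth.
\end{prop}

\begin{proof}
For connectedness, it suffices to show that the tensor powers of a non-trivial irreducible representation $w$ contain infinitely many irreducible representations. This only involves the fusion rules and may be checked in $\HH\times\HH$, which contains a diagonal copy of $K$. For this copy, the largest eigenvalue of $J_{1}$ in $w$ is an integer $s > 0$, and the largest one in $w^{\otimes n}$ is $ns$. These numbers are unbounded, hence the claim.

Let $\chi_{x}$ be the character of $u^{x}$. The elements $\chi_{1}, \dots, \chi_{5}$ are self-adjoint, centered and free with respect to $h$ by \cite{Wa95}. Each of them has norm $3$ and variance $1$. By D. Voiculescu's inequality \cite[Lem 3.2]{Vo}, the reduced norm of their sum is at most $3 + 2\sqrt{5}$. Since $\varepsilon$ takes the value $15$ on this sum, it does not extend to the reduced C*-algebra.

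As for the growth, the $n$-th tensor power of $\bigoplus_{x}u^{x}$ contains at least $5\cdot 4^{n-1}$ distinct reduced words.
\end{proof}

\section{Tracial states}\label{sec:traces}

\emph{In this section, $z$ is assumed to be transcendental.} One may for instance take $\theta = 1$. Since $\co{z}$ is then also transcendental, Proposition \ref{prop:presentation} shows that each statement proved about one copy of $\OO(\HH)$ has a counterpart for the other one. The strategy is to view the coefficients of $v^{\beta}$ as implementing transformations of the spectrum $K$ of $A_{x}$, and to prove that these transformations have almost no fixed point.

\subsection{Gradings by a free group}

The transformations in question come from the subgroup $\Lambda\subset K$ generated by $g_{1}, \dots, g_{5}$. The following fact is classical in nature and we include the usual argument.

\begin{lem}\label{lem:free}
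The group $\Lambda$ is free on $g_{1}, \dots, g_{5}$.
\end{lem}

\begin{proof}
On $\C^{3}$ we have $g_{y}^{m} = z^{m}P_{y}^{+} + P_{y}^{0} + z^{-m}P_{y}^{-}$, where the three orthogonal projections have rank one and algebraic entries. The ranges of $P_{y}^{\pm}$ are the two isotropic lines of the complexification of $\ell_{y}^{\perp}$. They are conjugate to each other and each of them determines the axis. Two distinct isotropic lines of $\C^{3}$ are never orthogonal for the standard bilinear form. Hence $P_{y}^{\pm}P_{y'}^{\pm}\neq 0$ for $y\neq y'$ and any choice of signs.

Consider a product $g_{y_{1}}^{m_{1}}\cdots g_{y_{n}}^{m_{n}}$ with non-zero exponents and $y_{k}\neq y_{k+1}$. It is the value at $z$ of a Laurent polynomial whose coefficients are algebraic matrices. The coefficient in degree $\sum\vert m_{k}\vert$ is a product of rank one projections $P_{y_{k}}^{\pm}$ in which consecutive factors are not orthogonal, so it is non-zero. As $z$ is transcendental, the product is not the identity.
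\end{proof}

\begin{de}
Let $x\in I$ and let $\beta = \rho_{1}^{y_{1}}\cdots\rho_{n}^{y_{n}}$ be a word. If $\eta = \eta_{1}\otimes\dots\otimes\eta_{n}$ with $J_{x}\eta_{k} = m_{k}\eta_{k}$, then the \emph{$x$-degree} of $\eta$ is
\begin{equation*}
g_{y_{n}}^{m_{n}}\cdots g_{y_{1}}^{m_{1}}\in\Lambda.
\end{equation*}
This defines an orthogonal decomposition of $V_{\beta}$ indexed by $\Lambda$, called the \emph{$x$-grading}.
\end{de}

The degree is the rotation undergone by a string of colour $x$ when it crosses $\beta$. This gives a convenient form of the exchange relation.

\begin{lem}\label{lem:covariance}
Let $(\eta_{i})_{i}$ be an orthonormal basis of $V_{\beta}$ such that $\eta_{i}$ has $x$-degree $\gamma_{i}$, and let $v_{ij}$ be the coefficients of $v^{\beta}$ in this basis. Then, for any $a\in A_{x}$ seen as a function on $K$,
\begin{equation}\label{eq:covariance}
a(\gamma_{i}\,\cdot\,)\,v_{ij} = v_{ij}\,a(\,\cdot\,\gamma_{j}).
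\end{equation}
\end{lem}

\begin{proof}
For $\alpha = \pi^{x}$, Equation \eqref{eq:hexagon} yields $R = \sum_{i}\pi(\gamma_{i})\otimes e_{ii}$, where the $e_{ij}$ are the matrix units of the basis. The $(i, j)$-entry of Equation \eqref{eq:exchange} in the second leg is therefore
\begin{equation*}
(\pi(\gamma_{i})\otimes 1)u^{\alpha}(1\otimes v_{ij}) = (1\otimes v_{ij})u^{\alpha}(\pi(\gamma_{j})\otimes 1).
\end{equation*}
This is the statement when $a$ is a coefficient of $\pi$, and we conclude by linearity.
\end{proof}

A single grading usually has many vectors of degree $e$. Taken together, the five gradings have none.

\begin{prop}\label{prop:generation}
Let $\beta$ be a reduced word. Then, any operator on $V_{\beta}$ preserving the $x$-grading for every $x\in I$ is a scalar. In particular, if $\beta$ is not empty, then no non-zero vector has $x$-degree $e$ for every $x$.
\end{prop}

\begin{proof}
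Let $\DD(\beta)$ be the $*$-algebra of operators preserving the five gradings. We argue by induction on the length of $\beta$, the case of the empty word being trivial. Write $\beta = \beta'\rho_{n}^{y_{n}}$ and let $q\in\DD(\beta)$ be a projection. We have to prove that $q\in\{0, 1\}$.

For $y\in I$ and $\ell\in\R^{3}$, let $J^{(y)}(\ell)$ be the sum of the operators $J(\ell)$ acting on the letters of colour $y$. On a vector of $x$-degree $\gamma$, the operator $J^{(y)}(\ell_{x})$ is multiplication by the total exponent of $g_{y}$ in $\gamma$, which makes sense by Lemma \ref{lem:free}. It thus commutes with $q$. Because the axes span $\R^{3}$, all the operators $J^{(y)}(\ell)$ commute with $q$.

Fix now $x\in I$ and let $\xi = \xi_{1}\otimes\dots\otimes\xi_{n} = \xi'\otimes\xi_{n}$, where $\xi_{k}$ is a unit highest weight vector of $\rho_{k}$ for $J_{x}$. The largest eigenvalue of $\sum_{y}J^{(y)}(\ell_{x})$ is simple, with eigenvector $\xi$. Replacing $q$ by $1-q$ if necessary, we may therefore assume that $q\xi = 0$. Let $L$ be the lowering operator relative to $J_{x}$, which is a complex linear combination of operators $J(\ell)$, and let $\widetilde{L}$ be the sum of its copies acting on the letters of colour $y_{n}$. Then $q$ commutes with $\widetilde{L}$, so that $q\widetilde{L}^{r}\xi = 0$ for all $r\geqslant 0$.

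When $\widetilde{L}^{r}\xi$ is expanded, each non-zero term has an $x$-degree $g_{y_{n}}^{m_{n}}\cdots g_{y_{1}}^{m_{1}}$ in which $m_{k} > 0$ whenever $y_{k}\neq y_{n}$. Since $\beta$ is reduced, any two of the factors of colour $y_{n}$ are separated by positive powers of other generators. Hence no cancellation occurs in this product, and the degree determines $m_{n}$. The term $\xi'\otimes L^{r}\xi_{n}$ is the only one in which the last letter is lowered $r$ times. It is thus a homogeneous component of $\widetilde{L}^{r}\xi$, and $q$ annihilates it. Letting $r$ vary, we see that $q$ vanishes on $\xi'\otimes V_{\rho_{n}}$.

To conclude, consider the partial trace $(\id\otimes\Tr)(q)$ over the last letter. Computing it in an eigenbasis of each $J_{x}$ shows that it belongs to $\DD(\beta')$, so it is a scalar. This scalar is zero because the partial trace annihilates $\xi'$. Hence $\Tr(q) = 0$ and $q = 0$.

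For the last assertion, the projection onto such a vector would belong to $\DD(\beta)$, whereas $\dim V_{\beta}\geqslant 3$.
\end{proof}

\subsection{Spectral measures}

We now look at the restriction of a trace to one of the ten commutative subalgebras. Positivity plays no role in the first step.

\begin{lem}\label{lem:central}
Let $\tau$ be a tracial linear form on $\OO(\G_{z})$. Then, its restriction to each $A_{x}$ and each $A'_{y}$ is invariant under the conjugation action of $K$.
\end{lem}

\begin{proof}
By symmetry, it is enough to treat $A_{x}$. Let $\pi$ be an irreducible representation of $K$. We must show that $P = (\id\otimes\tau)(u^{\pi^{x}})$ is a scalar. Take $\beta = \pi_{1}^{y}$ in Lemma \ref{lem:covariance}, so that $\gamma_{i} = g_{y}^{i}$ for $i = -1, 0, 1$. Multiply Equation \eqref{eq:covariance} by $v_{ij}^{*}$, sum over $i$ and $j$ and apply $\tau$. By the trace property and the unitarity of $v^{y}$,
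\begin{equation*}
\sum_{i}\tau\big(a(g_{y}^{i}\,\cdot\,)\big) = \sum_{j}\tau\big(a(\,\cdot\,g_{y}^{j})\big).
\end{equation*}
For the coefficients of $\pi$, this says that $P$ commutes with $z^{J_{y}} + z^{-J_{y}}$. As $z$ is not a root of unity, $z^{m} + z^{-m}$ determines $m^{2}$, so $P$ commutes with $J_{y}^{2}$ for every $y\in I$.

The five symmetric tensors $\ell_{y}\otimes\ell_{y}$ span, together with the $K$-invariant one, the symmetric square of $\R^{3}$. The invariant tensor corresponds to the Casimir operator, which is a scalar in $\pi$. Thus, $P$ commutes with $J(\ell)^{2}$ for every unit vector $\ell$ and preserves the line $\ker J(\ell)$. The eigenvalue of $P$ on this line is a continuous function of $\ell$ taking finitely many values, hence it is constant. These lines span a non-zero invariant subspace, which is all of $V_{\pi}$, so $P$ is a scalar.
\end{proof}

\begin{lem}\label{lem:null}
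Let $\mu$ be a conjugation-invariant probability measure on $K$ and let $C$ be a coset of a proper closed subgroup. Then, $\mu(C\setminus\{e\}) = 0$.
\end{lem}

\begin{proof}
The measure $\mu$ is an average of invariant probability measures on conjugacy classes. The class of an element other than $e$ is a compact surface, and its invariant measure is proportional to the area for a bi-invariant metric on $K$. A proper closed subgroup of $K$ has dimension at most one, so $C$ has zero area.
\end{proof}

Let $\tau$ be a tracial state on $\OO(\G_{z})$. Its GNS representation is bounded, and $\tau$ extends to a faithful normal trace on the von Neumann algebra $M$ that it generates. We denote elements of $\OO(\G_{z})$ and their images in $M$ by the same letters. Each of the algebras $A_{x}$ and $A'_{y}$ gives a projection-valued measure on $K$, denoted by $E_{x}$ and $E'_{y}$ respectively. By Lemmas \ref{lem:central} and \ref{lem:null}, these measures vanish on $C\setminus\{e\}$ for any coset $C$ as above. In particular, $e$ is their only possible atom.

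An operator intertwining two representations of $C(K)$ also intertwines their Borel functional calculi. Equation \eqref{eq:covariance} thus gives, for every Borel set $Y\subset K$,
\begin{equation}\label{eq:borel}
E_{x}(Y)v_{ij} = v_{ij}E_{x}(\gamma_{i}Y\gamma_{j}^{-1}).
\end{equation}

\begin{de}
The tracial state $\tau$ is said to be \emph{diffuse} if $E_{x}(\{e\}) = E'_{y}(\{e\}) = 0$ for all $x, y\in I$.
\end{de}

\begin{lem}\label{lem:atom}
Any tracial state $\tau\neq\varepsilon$ is a convex combination of $\varepsilon$ and a diffuse tracial state.
\end{lem}

\begin{proof}
Set $p_{x} = E_{x}(\{e\})$ and $p'_{y} = E'_{y}(\{e\})$, and let $v_{ij}$ be the coefficients of $v^{y}$ in an eigenbasis of $J_{x}$. For $i\neq j$, Equation \eqref{eq:borel} gives
\begin{equation*}
v_{ij}p_{x} = E_{x}(\{g_{y}^{j-i}\})v_{ij} = 0.
\end{equation*}
Consequently $fp_{x} = 0$, where $f = \sum_{i\neq j}v_{ij}^{*}v_{ij}\in A'_{y}$. The zero set of the function $f$ is the circle $C$ of rotations around $\ell_{x}$. Hence $p_{x}\leqslant E'_{y}(C) = p'_{y}$, and by symmetry $p'_{y}\leqslant p_{x}$.

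All these projections are thus equal to one and the same projection $p$. We have $ap = pa = \varepsilon(a)p$ for $a$ in any of the ten subalgebras, hence for all $a\in\OO(\G_{z})$. Set $t = \tau(p)$, which is less than $1$ because $\tau\neq\varepsilon$. Then $\tau' : a\mapsto(1-t)^{-1}\tau(a(1-p))$ is a diffuse tracial state and $\tau = t\varepsilon + (1-t)\tau'$.
\end{proof}

\subsection{Classification}

It remains to prove that a diffuse tracial state is the Haar state. We first do so on each copy of $\OO(\HH)$.

\begin{lem}\label{lem:halves}
Let $\tau$ be a diffuse tracial state and let $\beta$ be a non-empty reduced word. Then, $\tau$ vanishes on the coefficients of $u^{\beta}$ and on those of $v^{\beta}$.
\end{lem}

\begin{proof}
By symmetry, we only consider $v^{\beta}$. Fix $x\in I$ and use the notations of Lemma \ref{lem:covariance}. Let $i$ and $j$ be indices with $\gamma_{i}\neq e$ and let $\phi$ be the homeomorphism $k\mapsto\gamma_{i}k\gamma_{j}^{-1}$ of $K$. Its fixed points are the elements $k$ such that $k^{-1}\gamma_{i}k = \gamma_{j}$. If there are any, they form a coset of the centralizer of $\gamma_{i}$, which is a proper closed subgroup because $K$ has trivial center. Since $\tau$ is diffuse, $E_{x}$ vanishes on this set.

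The complement of the fixed point set can be partitioned into countably many Borel sets $Y_{n}$ such that $Y_{n}\cap\phi(Y_{n}) = \emptyset$. By the trace property and Equation \eqref{eq:borel},
\begin{equation*}
\tau(v_{ij}) = \sum_{n}\tau\big(E_{x}(Y_{n})v_{ij}E_{x}(Y_{n})\big) = \sum_{n}\tau\big(v_{ij}E_{x}(\phi(Y_{n})\cap Y_{n})\big) = 0.
\end{equation*}
The range of the operator $(\id\otimes\tau)(v^{\beta})$ therefore consists of vectors of $x$-degree $e$. This holds for every $x$, so the operator is zero by Proposition \ref{prop:generation}.
\end{proof}

The last point is the independence of the two copies. It follows from an adaptation of the argument of F.J. Murray and J. von Neumann for groups with infinite conjugacy classes.

\begin{thm}\label{thm:traces}
Let $z$ be transcendental. Then, the tracial states on $\OO(\G_{z})$ are exactly the convex combinations of $\varepsilon$ and $h$.
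\end{thm}

\begin{proof}
Both $\varepsilon$ and $h$ are tracial. By Lemma \ref{lem:atom}, it is enough to prove that a diffuse tracial state $\tau$ is equal to $h$.

Let $N\subset M$ be the von Neumann algebra generated by the first copy of $\OO(\HH)$. By Lemma \ref{lem:halves}, $\tau$ restricts to the Haar state on this copy. Hence $L^{2}(N, \tau)$ is the orthogonal sum, over all reduced words $w$, of the spaces $C_{w}$ spanned by the coefficients of $u^{w}$. Let $\mathbb{E} : M\to N$ be the trace-preserving conditional expectation, let $\beta$ be a non-empty reduced word and set
\begin{equation*}
X = (\id\otimes\mathbb{E})(v^{\beta})\in\B(V_{\beta})\otimes N.
\end{equation*}
We endow matrix algebras with their normalized traces and denote by $X^{w}$ the component of $X$ in $\B(V_{\beta})\otimes C_{w}$. Then $\sum_{w}\|X^{w}\|_{2}^{2} < \infty$, and $X^{\emptyset} = 0$ by Lemma \ref{lem:halves}.

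Let $w$ be a non-empty reduced word. Choose a colour $x$ different from the first and last colours of $w$ and set $\alpha = \pi_{s}^{x}$ for some $s\geqslant 1$. With $R = \Sigma^{*}S_{\alpha, \beta}$, the formula
\begin{equation*}
\Phi(Z) = R_{12}u^{\alpha}_{13}\,Z\,R_{12}^{*}(u^{\alpha}_{13})^{*}
\end{equation*}
defines a unitary operator on $L^{2}(\B(V_{\alpha})\otimes\B(V_{\beta})\otimes N)$. Applying $\mathbb{E}$ to Equation \eqref{eq:exchange} shows that $\Phi(X_{23}) = X_{23}$. Moreover, $\alpha$ is self-conjugate and $\alpha w\alpha$ is reduced, so the entries of $\Phi(X^{w}_{23})$ belong to $C_{\alpha w\alpha}$. It follows that
\begin{equation*}
\|X^{w}\|_{2}^{2} = \langle X_{23}, X^{w}_{23}\rangle = \langle X_{23}, \Phi(X^{w}_{23})\rangle\leqslant\|X^{\alpha w\alpha}\|_{2}\|X^{w}\|_{2}.
\end{equation*}
As $s$ varies, the words $\alpha w\alpha$ are pairwise distinct, so $\|X^{\alpha w\alpha}\|_{2}$ tends to zero. Thus $X^{w} = 0$ for every $w$, that is to say $X = 0$.

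We have proved that $\tau$ vanishes on the coefficients of $u^{w}\otimes v^{\beta}$ for all reduced words $w$ and $\beta$ with $\beta$ non-empty. If $\beta$ is empty and $w$ is not, the same holds by Lemma \ref{lem:halves}. Hence $\tau$ vanishes on the coefficients of all non-trivial irreducible representations, which means that $\tau = h$.
\end{proof}

\section{Quantum subgroups and tori}\label{sec:subgroups}

In the Kac case, each quantum subgroup gives rise to a tracial state. The previous section therefore determines all of them.

\subsection{The counterexamples}

We can now prove our main result.

\begin{thm}\label{thm:subgroups}
Let $z$ be transcendental. Then, the only closed quantum subgroups of the connected compact matrix quantum group $\G_{z}$ are the trivial group and $\G_{z}$.
\end{thm}

\begin{proof}
Let $\sigma : \OO(\G_{z})\to\OO(\LL)$ define a closed quantum subgroup. The antipode of $\OO(\LL)$ is involutive, so its Haar state $h_{\LL}$ is tracial. By Theorem \ref{thm:traces},
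\begin{equation*}
h_{\LL}\circ\sigma = t\varepsilon + (1-t)h
\end{equation*}
for some $t\in[0, 1]$. The left-hand side is idempotent for the convolution product, while the square of the right-hand side is $t^{2}\varepsilon + (1-t^{2})h$. Hence $t\in\{0, 1\}$.

Since $h_{\LL}$ is faithful on $\OO(\LL)$, the kernel of $\sigma$ is the set of elements $a$ such that $h_{\LL}\circ\sigma(a^{*}a) = 0$. If $t = 1$, this is the kernel of $\varepsilon$ and $\LL$ is trivial. If $t = 0$, it is zero and $\LL = \G_{z}$.
\end{proof}

\begin{cor}\label{cor:conjectures}
Let $z$ be transcendental. Then, all the standard tori of $\G_{z}$ are trivial, whatever the generating representation. As a consequence, each of the four statements of Conjecture \ref{conj:tori} is false, even for connected quantum groups.
\end{cor}

\begin{proof}
The quantum group $\G_{z}$ is not a group dual because it has irreducible representations of dimension $3$. By Theorem \ref{thm:subgroups}, all the groups $\Gamma_{Q}$ are thus trivial. They are amenable and of polynomial growth and their duals do not generate $\G_{z}$. In view of Proposition \ref{prop:properties}, this contradicts the last three statements. Moreover, each map $\OO(\G_{z})\to\C[\Gamma_{Q}]$ is the counit, so it vanishes on the non-zero element $\chi_{1} - 3$. This contradicts the first statement.
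\end{proof}

\begin{rem}\label{rem:untwisted}
The untwisted quantum group $\G_{1} = \HH\times\HH$ satisfies the generation conjecture. Indeed, restricting all the copies of $K$ in $\HH$ to the circle of axis $\ell_{x}$ gives a torus dual to the free group on five generators. Up to reversing the words, the corresponding grading of $V_{\beta}$ is the $x$-grading. By Proposition \ref{prop:generation}, a non-trivial irreducible representation of $\HH$ has no non-zero vector fixed by these five tori. Any quantum subgroup containing them therefore has the same Haar state as $\HH$ and is equal to it. Being generated by tori is thus not preserved by dimension-preserving monoidal equivalences.
\end{rem}

\begin{rem}\label{rem:disconnected}
If connectedness is dropped, then examples can be read off from the construction of D. Nikshych \cite{Ni}. Let $\Gamma$ be a finitely generated simple group containing $A_{5}$, and conjugate the coproduct of $\C[\Gamma]$ by a non-trivial twist supported on a Klein subgroup of $A_{5}$. This changes neither the algebra nor its Hopf ideals, but it destroys cocommutativity, so that no torus is left. The twisted algebra of $A_{5}$ remains as a finite-dimensional Hopf subalgebra, so these examples are never connected and say nothing about the character conjecture. Finite twists of group algebras were also used recently by Z. Han \cite{Ha} for a different question on characters.
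\end{rem}

\subsection{Further properties}

The rigidity of $\G_{z}$ is not limited to $*$-representations. The algebra $\OO(\G_{1})$ has a character for each point of $K^{10}$, and they all disappear after twisting except for the counit.

\begin{prop}
Let $z$ be transcendental. Then, $\OO(\G_{z})$ acts through the counit on any finite-dimensional module.
\end{prop}

\begin{proof}
Let $\sigma$ be a unital representation on a non-zero finite-dimensional vector space. On $A_{x}$, which is the algebra of regular functions on $SO(3, \C)$, the form $\Tr\circ\,\sigma$ is a sum of evaluations at finitely many points with positive multiplicities. By Lemma \ref{lem:central}, this finite set is stable under conjugation by the connected group $K$. Its points therefore centralize $K$, so it is equal to $\{e\}$. Thus, $\sigma(a) - a(e)$ is nilpotent for all $a\in A_{x}$.

Apply Lemma \ref{lem:covariance} to $v^{y}$. For $i\neq j$, choose $a$ such that $a(\gamma_{i}) = 1$ and $a(\gamma_{j}) = 0$. Then $\sigma(v_{ij})$ intertwines a nilpotent operator with an invertible one, so it is zero. Hence $(\id\otimes\sigma)(v^{y})$ commutes with $J_{x}\otimes 1$ for every $x$ and is of the form $1\otimes c$. Orthogonality gives $c^{2} = 1$ and the determinant gives $c^{3} = 1$, so $c = 1$. The generators $u^{x}$ are handled by symmetry.
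\end{proof}

Let us also check that the construction gives uncountably many examples.

\begin{prop}
Let $z$ and $z'$ be transcendental. Then, $\G_{z}$ and $\G_{z'}$ are isomorphic if and only if $z'\in\{z, \co{z}\}$.
\end{prop}

\begin{proof}
One direction is contained in Proposition \ref{prop:presentation}. For the other one, note that the irreducible representations of dimension $3$ are exactly the $u^{x}$ and the $v^{y}$. Let $w$ and $w'$ be two of them such that $w\otimes w'$ is irreducible and equivalent to $w'\otimes w$. By the fusion rules, one of them is some $u^{x}$ and the other one is some $v^{y}$. The intertwiner $S$ between the two tensor products is unique up to a scalar. Once it is suitably normalized, $\Sigma^{*}S$ has the eigenvalue $1$ with multiplicity five and the eigenvalues $z$ and $\co{z}$ with multiplicity two. Hence $\{z, \co{z}\}$ is an isomorphism invariant.
\end{proof}

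In the terminology of \cite{Wa09}, we have therefore obtained a continuum of absolutely simple compact quantum groups, all monoidally equivalent to the same direct product.

We end with two questions which our method does not answer. The first one is whether a non-trivial connected and \emph{coamenable} compact matrix quantum group must contain a non-trivial torus. Free products are essential to our construction, because they are what allows one colour to be twisted along several axes. The second one is whether the von Neumann algebra of $\G_{z}$ embeds into an ultrapower of the hyperfinite $\mathrm{II}_{1}$ factor for transcendental $z$. By Theorem \ref{thm:traces}, it would be enough to find one unital $*$-homomorphism from $\OO(\G_{z})$ to this ultrapower which is not given by the counit.

\begin{thebibliography}{99}

\bibitem{BaVa} S. Baaj and S. Vaes, \emph{Double crossed products of locally compact quantum groups}, J. Inst. Math. Jussieu \textbf{4} (2005), 135--173.

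\bibitem{Ba99} T. Banica, \emph{Symmetries of a generic coaction}, Math. Ann. \textbf{314} (1999), 763--780.

\bibitem{Ba22} T. Banica, \emph{Introduction to quantum groups}, Springer, Cham, 2022.

\bibitem{BBD} T. Banica, J. Bhowmick and K. De Commer, \emph{Quantum isometries and group dual subgroups}, Ann. Math. Blaise Pascal \textbf{19} (2012), 1--27.

\bibitem{BP} T. Banica and I. Patri, \emph{Maximal torus theory for compact quantum groups}, Illinois J. Math. \textbf{61} (2017), 151--170.

\bibitem{BS} T. Banica and R. Speicher, \emph{Liberation of orthogonal Lie groups}, Adv. Math. \textbf{222} (2009), 1461--1501.

\bibitem{BV} T. Banica and R. Vergnioux, \emph{Growth estimates for discrete quantum groups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{12} (2009), 321--340.

\bibitem{BDV} J. Bichon, A. De Rijdt and S. Vaes, \emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math. Phys. \textbf{262} (2006), 703--728.

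\bibitem{BM} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 151--194.

\bibitem{Ch} A. Chirvasitu, \emph{Residually finite quantum group algebras}, J. Funct. Anal. \textbf{268} (2015), 3508--3533.

\bibitem{CP} D. Creutz and J. Peterson, \emph{Character rigidity for lattices and commensurators}, arXiv:1311.4513.

\bibitem{DT} Y. Doi and M. Takeuchi, \emph{Multiplication alteration by two-cocycles -- the quantum version}, Comm. Algebra \textbf{22} (1994), 5715--5732.

\bibitem{Fr} A. Freslon, \emph{On the partition approach to Schur-Weyl duality and free quantum groups} (with an appendix by A. Chirvasitu), Transform. Groups \textbf{22} (2017), 707--751.

\bibitem{Ha} Z. Han, \emph{A counterexample to universal character density for compact quantum groups}, arXiv:2608.22203.

\bibitem{Le} F. Lemeux, \emph{The fusion rules of some free wreath product quantum groups and applications}, J. Funct. Anal. \textbf{267} (2014), 2507--2550.

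\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es, vol. 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{Ni} D. Nikshych, \emph{$K_{0}$-rings and twisting of finite dimensional semisimple Hopf algebras}, Comm. Algebra \textbf{26} (1998), 321--342.

\bibitem{Ri} M.A. Rieffel, \emph{Compact quantum groups associated with toral subgroups}, Contemp. Math. \textbf{145} (1993), 465--491.

\bibitem{SW} R. Speicher and M. Weber, \emph{Quantum groups with partial commutation relations}, Indiana Univ. Math. J. \textbf{68} (2019), 1849--1883.

\bibitem{Vo} D. Voiculescu, \emph{Addition of certain non-commuting random variables}, J. Funct. Anal. \textbf{66} (1986), 323--346.

\bibitem{Wa95} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem{Wa09} S. Wang, \emph{Simple compact quantum groups I}, J. Funct. Anal. \textbf{256} (2009), 3313--3341.

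\bibitem{Wo87} S.L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. \textbf{111} (1987), 613--665.

\bibitem{Wo88} S.L. Woronowicz, \emph{Tannaka-Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. \textbf{93} (1988), 35--76.

\end{thebibliography}

\end{document}
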